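# Discrete gap solitons that stay stable up to the continuum limit in a diffraction-managed waveguide array

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two linearly coupled Kerr chains with opposite signs of discrete diffraction are considered. Numerical work by Kevrekidis, Malomed and Musslimani indicated that, without mismatch, their gap solitons always lose stability as the intersite coupling $C$ grows. It also raised the problem of finding solitons that are stable at large $C$. We solve this problem analytically and show that the outcome depends on the ratio $\delta$ of the diffraction coefficients. For zero mismatch and $\delta>1$, spectrally stable gap solitons exist at *every* $C>0$ and every normalized power below a threshold *independent of $C$*. The same holds for any negative mismatch if $\delta\ge1$. The continuum limits are spectrally stable gap solitons of a dual-core fiber. The bound on $\delta$ is sharp: at zero mismatch and $2-\sqrt3<\delta<1$, the same solitons have an oscillatory instability near an explicit value of $C$, which diverges as $\delta\to1$.

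## I. INTRODUCTION

### A. Aims of the work

Kevrekidis, Malomed and Musslimani [1] introduced the following model of a diffraction-managed array, for $\Psi_n=(\psi_n,\phi_n)^T$, $n\in\mathbb Z$:

$$
i\dot\Psi+H\Psi+N(\Psi)=0,\qquad H=H(D)=\begin{pmatrix}D&\kappa\\ \kappa&-\delta D\end{pmatrix},\qquad D=C\Delta_2+q, \tag{1}
$$

$$
N(\Psi)=\big((|\psi|^2+\beta|\phi|^2)\psi,\ (|\phi|^2+\beta|\psi|^2)\phi\big)^T .
$$

Here $\Delta_2$ is the second difference, $C,\delta>0$, and $q$ is the mismatch. Rescaling and, if needed, changing the sign of $\phi$, we set $\kappa=1$. We assume $0\le\beta\le3$, which includes the physical values $0$, $2/3$ and $2$. Replacing $C\Delta_2$ by $\partial_x^2$ gives the dual-core fiber of Kaup and Malomed [2].

The zero-mismatch gap solitons computed in Ref. [1], with $\delta=0.9$ and $0.5$, are already unstable at $C=0.5$. Those authors concluded that stability is always lost before the continuum limit when $q=0$, and asked for families that are stable at large $C$. They found numerically that a large negative $q$ restores stability at $C=0.5$.

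Existence of lattice gap solitons has since been established variationally [3]. Their stability in binary arrays has been studied numerically [4]. The main obstacle to a proof is the oscillatory instability caused by modes of opposite Krein sign. It was found for Bragg solitons in Ref. [5], and the asymptotic analysis of Ref. [6] shows that it can affect even small gap solitons. The closest rigorous stability results known to us concern Dirac equations and use special structure: integrability in the massive Thirring model [7], and exact eigenvalues produced by an extra symmetry in the Soler model [8].

We know of no earlier stability proof for the gap solitons of Eq. (1) at large $C$, or for those of Ref. [2]. Our aim is to give one that is uniform over the whole range $0<C<\infty$, and to show where it must fail.

### B. The linear spectrum

Put $a=(1-\delta)/2$ and $b=(1+\delta)/2$. The symbol of $D$ is $d(k)=q-4C\sin^2(k/2)$, and the bands of $H$ are

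$$
E_\pm(d)=ad\pm\sqrt{b^2d^2+1},\qquad q-4C\le d\le q . \tag{2}
$$

On the real line, $E_-$ is strictly concave, with maximum $-E_*$ at $d_*$, where

$$
E_*=\sqrt\delta/b,\qquad d_*=a/(b\sqrt\delta).
$$

Also $E_+(d)=-E_-(-d)$. Let $\Lambda_0$ be the top of the lower band, $w$ the width of that band, and $g$ the width of the gap.

Throughout, $c>0$ and the constants in $\lesssim$ and $\asymp$ do not depend on $C$ or on the soliton. We shall often assume

$$
d_0-(q-4C)\ge c,\qquad d_0=\min(q,d_*). \tag{3}
$$

Then $C\gtrsim1$, and $\Lambda_0=E_-(d_0)$ is independent of $C$.

For $\delta\ge1$ and $q\le0$, three facts will be needed.

(i) The bottom of the upper band is $E_+(q)\ge1$, so $g\ge1+E_*$.

(ii) $E_+(d)+E_-(d)=2ad\ge0$ for $d\le q$.

(iii) If $w\ge1$, then the bottom of the lower band is $E_-(q-4C)$, condition (3) holds, and $d_0\ge d(\pi/2)+c$.

The first two claims in (iii) follow from $\Lambda_0-E_-(q)<1$ and the boundedness of $E_-'$. The last is clear if $d_0=q$. Otherwise, note that $E_-=-1$ at $d=0$ and at $d=(1-\delta)/\delta\le2d_*$, so $E_-\ge-1$ on $[2d_*,0]$. Since $E_-(q-4C)\le-1-E_*$, we get $q-4C\le2d_*-c$. Hence $q-2C\le d_*-c/2$.

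### C. Results and structure of the work

A gap soliton is a solution $\Psi=e^{i\Lambda t}U$ with $0\ne U=(u,v)^T\in\ell^2$, $\Lambda=\Lambda_0+\mu$ and $0<\mu<g$. Thus

$$
BU=N(U),\qquad B=\Lambda-H . \tag{4}
$$

Its power is $P=\sum|U_n|^2$. The normalized power $p=P/\sqrt{1+C}$ becomes $\int|U|^2dx$ in the continuum limit, where $x=n/\sqrt C$.

Adding $f_1e^{-i\omega t}+\bar f_2e^{i\bar\omega t}$ to $U$ and linearizing gives, for $f=(f_1,f_2)$,

$$
(B-\mathcal V)f=\omega\mathcal Jf,\qquad \mathcal V=\begin{pmatrix}V&W\\ \bar W&\bar V\end{pmatrix},\qquad \mathcal J=\begin{pmatrix}I&0\\0&-I\end{pmatrix}, \tag{5}
$$

$$
V=\begin{pmatrix}2|u|^2+\beta|v|^2&\beta u\bar v\\ \beta\bar uv&2|v|^2+\beta|u|^2\end{pmatrix},\qquad W=\begin{pmatrix}u^2&\beta uv\\ \beta uv&v^2\end{pmatrix}.
$$

The soliton is *spectrally stable* if the spectrum of Eq. (5) in $\ell^2$ is real. Since $\mathcal V$ is compact, nonreal spectrum consists of eigenvalues. It is symmetric under $\omega\to-\bar\omega$.

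**Theorem 1.** *Let $\delta\ge1$, $q\le0$ and $(\delta,q)\ne(1,0)$. There is $p_0=p_0(\delta,q,\beta)>0$ such that, for every $C>0$ and every $p\in(0,p_0]$, Eq. (1) has a spectrally stable gap soliton of normalized power $p$. As $C\to\infty$ at fixed $p$, a subsequence of these solitons converges, after translations, to a spectrally stable gap soliton of power $p$ of the continuum model.*

**Theorem 2.** *Let $q=0$, $2-\sqrt3<\delta<1$, and $C_*=1/[2(1-\delta)]$. For every sufficiently large $\gamma$ outside a countable set, and all sufficiently small $p$ (depending on $\gamma$), the solitons given by the same construction at $C=C_*+\gamma p^2$ have an oscillatory instability.*

The solitons are constructed in Sec. II. Theorems 1 and 2 are proved in Secs. III and IV, respectively.

## II. SOLITONS INSIDE THE GAP

### A. General considerations

We use the dual variational method, which was applied to spectral gaps in Ref. [9]. The function

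$$
G(\Psi)=|\psi|^4+|\phi|^4+2\beta|\psi|^2|\phi|^2
$$

is convex. This is clear for $\beta=0$. For $\beta=3$ it equals $\frac12(|\psi|+|\phi|)^4+\frac12(|\psi|-|\phi|)^4$, a convex function of the moduli that increases in each. The other cases are convex combinations of these two. The real gradient of $G$ is $4N$, so $\mathcal V\ge0$.

The norm $\|\Psi\|_G=(\sum G(\Psi_n))^{1/4}$ is equivalent to that of $\ell^4$. Its dual has the form $\|h\|_*=(\sum|h_n|_*^{4/3})^{3/4}$, and $\|N(\Psi)\|_*=\|\Psi\|_G^3$. Define the continuous positive functions

$$
S(\mu)=\sup_{\|h\|_*\le1}\langle h,B^{-1}h\rangle,\qquad \mathcal A(\mu)=\frac1{2S(\mu)^2}. \tag{6}
$$

The supremum is attained. Indeed, $\|h\|_2^2\lesssim\|h\|_\infty^{2/3}$ on the unit ball, so a translated maximizing sequence has a nonzero pointwise limit $h$ along a subsequence. With $m=\|h\|_*^{4/3}$, the Brezis–Lieb lemma [10] gives $S\le S[m^{3/2}+(1-m)^{3/2}]$. Hence $m=1$ and $h$ is a maximizer.

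Put $y=B^{-1}h$. Maximality gives $\mathrm{Re}\langle y,h'-h\rangle\le0$ for all $h'$ in the unit ball. Therefore $\|y\|_G=S$ and $h=N(y)/S^3$. It follows that $U=S^{-3/2}y$ solves Eq. (4), with $\sum G(U_n)=S^{-2}$. We call such a $U$ a *ground state*.

### B. Estimates that are uniform in the coupling

Let $l=4$ if $q=d_*$ and $l=2$ otherwise, and put $\varepsilon=\mu^{1/l}/\sqrt C$.

**Lemma 1.** *Assume (3), and let $\mu\le\mu_0$, with $\mu_0$ small and independent of $C$. Then $\mathcal A\asymp\mu^2/\varepsilon$. After a translation, every ground state satisfies*

$$
|U_n|^2\lesssim\mu(1+\varepsilon|n|)^{-6},\qquad P\asymp\mu/\varepsilon,\qquad p\asymp\mu^{1-1/l}. \tag{7}
$$

*Proof.* Write $\det(\Lambda-H(d))=-\delta(d-d_1)(d-d_2)$. If $q<d_*$, then $d_1-q\asymp\mu$ and $d_2-q\asymp1$. If $q\ge d_*$, the roots are complex and $|d-d_j|\asymp|d-d_*|+\sqrt\mu$ for real $d$. In every case, for $|k'|\le c\varepsilon$,

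$$
|d(k+ik')-d(k)|\lesssim c\big(\mu^{1/l}\sqrt{q-d(k)}+\mu^{2/l}\big)\lesssim c\,|d(k)-d_j| .
$$

For small $c$, the symbol of $B^{-1}$ is therefore analytic in this strip and bounded by a multiple of $(1+|d|)/|(d-d_1)(d-d_2)|$, with $d=d(k)$. The integral of this bound over $k$ is $O(\varepsilon/\mu)$. When $q>d_*$, this uses $|d'(k)|\asymp\sqrt C$ near $d=d_*$, which follows from (3). Shifting the contour gives

$$
|B^{-1}(n,n')|\lesssim(\varepsilon/\mu)\,e^{-c\varepsilon|n-n'|}. \tag{8}
$$

Young's inequality yields $S\lesssim\sqrt\varepsilon/\mu$. For the reverse bound, let $k_0$ and $e$ be a wavenumber and an eigenvector at the top of the lower band. Take $\hat h(k)=\chi((k-k_0)/\varepsilon)e$, with a smooth bump function $\chi$. On its support $\langle e,B(k)^{-1}e\rangle\gtrsim1/\mu$, and $\|h\|_2^2/\|h\|_*^2\asymp\sqrt\varepsilon$. Thus $S\asymp\sqrt\varepsilon/\mu$.

The sequence $X_n=|U_n|/\sqrt\mu$ now satisfies

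$$
\varepsilon\sum X_n^4\asymp1,\qquad X_n\lesssim\varepsilon\sum_{n'}e^{-c\varepsilon|n-n'|}X_{n'}^3 . \tag{9}
$$

Let $h$ be the maximizer and $m_j=\sum_{n\le j}|h_n|_*^{4/3}$. Cutting $h$ at $j$ gives

$$
S\big[1-m_j^{3/2}-(1-m_j)^{3/2}\big]\le2\sum_{n\le j<n'}|B^{-1}(n,n')|\,|h_n|\,|h_{n'}| .
$$

Sum over $j$ and use (8) and Young's inequality. The result is $\sum_j\min(m_j,1-m_j)\lesssim1/\varepsilon$. If the origin is placed at a median of the distribution $|h_n|_*^{4/3}$, this sum is its first absolute moment. Hence $\varepsilon\sum(1+\varepsilon|n|)X_n^4\lesssim1$.

Hölder's inequality in (9) now gives $X_n\lesssim(1+\varepsilon|n|)^{-3/4}$. Each further substitution in (9) triples the exponent. This proves the pointwise bound and $P\lesssim\mu/\varepsilon$. Finally, $P\ge\sum|U_n|^4/\|U\|_\infty^2\gtrsim\mu/\varepsilon$. ∎

### C. Solitons with prescribed power

We select $\mu$ by minimizing $\mathcal A(\mu)-P\mu$. This use of the ground-state action is related to Refs. [11].

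In the settings of both theorems, $\mathcal A(\mu)=o(\mu)$ as $\mu\to0$, and $\mathcal A(\mu_0)\gtrsim\sqrt{1+C}$. Under (3), this follows from Lemma 1. In the remaining case of Theorem 1 we have $w<1$, so $C$ is bounded. Then $S\lesssim1/\mu$, and the trial function above with $\varepsilon=\sqrt\mu$ gives $S\gtrsim\mu^{-3/4}$.

Consequently, for $P=p\sqrt{1+C}$ and $p\le p_0$, the function $\mathcal A(\mu)-P\mu$ attains its minimum on $(0,\mu_0]$ at an interior point. **The solitons in both theorems are the ground states at such a point.**

**Lemma 2.** *Such a soliton has power $P$. With $\mathbf U=(U,\bar U)$, for every $f\in\ell^2$ there is $\nu\in\mathbb C$ such that*

$$
\langle f,\mathcal Vf\rangle\ge\big\langle\mathcal Vf-\nu\mathbf U,\,B^{-1}(\mathcal Vf-\nu\mathbf U)\big\rangle . \tag{10}
$$

*Proof.* For real $\nu$, set

$$
\mathcal F(Y,\nu)=\tfrac32\|Y\|_G^4-\langle N(Y),(B+\nu)^{-1}N(Y)\rangle-P\nu .
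$$

Near $(U,0)$,

$$
\max_{r>0}\mathcal F(rY,\nu)=\frac{\|Y\|_G^{12}}{2\langle N(Y),(B+\nu)^{-1}N(Y)\rangle^2}-P\nu\ \ge\ \mathcal A(\mu+\nu)-P\nu\ \ge\ \mathcal F(U,0), \tag{11}
$$

with equality at $(U,0)$. Differentiating in $\nu$ gives $\|U\|_2^2=P$, and $(U,0)$ is a critical point of $\mathcal F$.

Write $N'=N'(U)$ and use real inner products. By homogeneity, $N'U=3N(U)$ and $\langle U,N''(\eta,\eta)\rangle=2\langle\eta,N'\eta\rangle$. The quadratic part of $\mathcal F(U+\eta,\nu)$ is therefore

$$
\mathcal Q(\eta,\nu)=\langle\eta,N'\eta\rangle-\langle N'\eta-\nu U,B^{-1}(N'\eta-\nu U)\rangle .
$$

We have $\mathcal Q(U,0)=-6\|U\|_G^4<0$. The maximizing $r$ in (11) is near $1$, so $\mathcal Q$ cannot be negative definite on a plane containing $(U,0)$. Hence $\mathcal Q\ge0$ on the $\mathcal Q$-orthogonal complement of $(U,0)$, which is given by $\nu=2\langle N(U),\eta\rangle/P$. Complexification gives (10). ∎

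## III. STABLE SOLITONS AT ALL VALUES OF THE COUPLING

### A. Location of possible instabilities

**Lemma 3.** *If $8\|\mathcal V\|<g-\mu$, every nonreal eigenvalue with $\mathrm{Re}\,\omega\ge0$ satisfies*

$$
g-\mu-2\|\mathcal V\|\le\mathrm{Re}\,\omega\le w+\mu+2\|\mathcal V\|,\qquad|\mathrm{Im}\,\omega|\le2\|\mathcal V\| . \tag{12}
$$

*Proof.* For nonreal $\omega$, the Krein form vanishes: $\langle f,\mathcal Jf\rangle=\langle f,(B-\mathcal V)f\rangle=0$. In particular $\|f_1\|=\|f_2\|$. By Eq. (5), both $\omega$ and $-\omega$ then lie within $\sqrt2\|\mathcal V\|$ of

$$
\mathrm{spec}\,B\subset(-\infty,\mu-g]\cup[\mu,\mu+w].
$$

So either (12) holds or $|\omega|\le\sqrt2\|\mathcal V\|$. We exclude the latter.

Phase invariance gives $(B-\mathcal V)\mathcal J\mathbf U=0$, and hence $\langle\mathbf U,f\rangle=0$. Take $\nu$ from Lemma 2 and put $F=f+(\nu/\omega)\mathcal J\mathbf U$. This vector is nonzero, because $f\notin\ker(B-\mathcal V)$. We have $\mathcal Vf-\nu\mathbf U=Bf-\omega\mathcal JF$ and $\langle f,\mathcal JF\rangle=0$. Inequality (10) thus reduces to

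$$
\langle F,B^{-1}F\rangle\le0 . \tag{13}
$$

On the other hand, $(B-\mathcal V)F=\omega\mathcal JF-\nu\mathbf U$. Pairing with $\mathbf U$ and using $\mathcal V\mathbf U=3B\mathbf U$ gives $|\nu|\,\|\mathbf U\|\le(|\omega|+\|\mathcal V\|)\|F\|$. Hence $\|BF\|\le5\|\mathcal V\|\,\|F\|$.

With $g'=g-\mu$, the inequality $1/x\ge(1-2x^2/g'^2)/g'$ holds on $\mathrm{spec}\,B$. Therefore

$$
\langle F,B^{-1}F\rangle\ge(1-50\|\mathcal V\|^2/g'^2)\|F\|^2/g'>0,
$$

contradicting (13). ∎

Assume now the hypotheses of Theorem 1. If $w<1$, then $C$ is bounded and $\|\mathcal V\|\lesssim p$. By (i), the range (12) is empty for small $\mu_0$ and $p_0$, so the soliton is stable.

It remains to treat $w\ge1$. Suppose that no uniform $p_0$ exists. Then there is a sequence of solitons with $p\to0$, with arbitrary values of $C$, and with nonreal eigenvalues satisfying (12). By Lemma 1, $\|\mathcal V\|\lesssim\mu\to0$. We omit the sequence index and pass to subsequences freely.

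### B. Reduction to two scalar channels

Put $E_1=\Lambda-\omega$, $E_2=\Lambda+\omega$ and $h=\mathcal Vf$, so that $f_j=(E_j-H)^{-1}h_j$. By (12) and (ii), up to errors $O(\mu)$,

$$
\begin{aligned}
E_-(q-4C)&\le\mathrm{Re}\,E_1\le E_-(q)-2|\Lambda_0|,\\
E_+(q)&\le\mathrm{Re}\,E_2\le E_+(q-4C)-2|\Lambda_0| .
\end{aligned} \tag{14}
$$

Thus the only band edge that either $E_j$ can approach is the *bottom* of its band. The Kerr potential repels phonons near a band bottom, and this is what will prevent instability.

Expand in partial fractions:

$$
(E-H(d))^{-1}=\frac{M}{d-\zeta}+\frac{M'}{d-\zeta'},\qquad \zeta,\zeta'=\frac{(\delta-1)E\mp\sqrt{(\delta+1)^2E^2-4\delta}}{2\delta}, \tag{15}
$$

where $\mathrm{Re}\,\zeta<\mathrm{Re}\,\zeta'$. For real $E=E_\pm(\zeta)$, the residue is $M=-ee^T/E_\pm'(\zeta)$, where $e$ is the real unit eigenvector.

The roots coincide only at $E=\pm E_*$. By (14) and $(\delta,q)\ne(1,0)$, we have $|\mathrm{Re}\,E_j|\ge E_*+c$. In the ranges (14), the residues are therefore bounded and Lipschitz in $E$, and the roots are bi-Lipschitz in $E$.

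Set $\lambda_1=\zeta_1-(q-4C)$ and $\lambda_2=q-\zeta_2$. These numbers are nonreal. From (14), $\mathrm{Re}\,\lambda_j\le4C-c$ and $\mathrm{Re}\,\zeta_j'\ge q+c$. The kernel of $R(\lambda)=(-C\Delta_2-\lambda)^{-1}$ is

$$
R(\lambda)(n,n')=\frac{ie^{ik|n-n'|}}{2C\sin k},\qquad\lambda=2C(1-\cos k),\quad\mathrm{Im}\,k>0, \tag{16}
$$

and

$$
|2C\sin k_j|^2=|\lambda_j(4C-\lambda_j)|\gtrsim C\min(1,|\lambda_j|). \tag{17}
$$

The terms containing $\zeta_j'$ have kernels $O(C^{-1/2})$. Replacing $M$ by its value at the band bottom changes $M$ by $O(\min(1,|\lambda_j|))$. By (17), this also changes the kernel by only $O(C^{-1/2})$.

Let $e_1,e_2$ be the eigenvectors at the two band bottoms. The slopes $\alpha_1=E_-'(q-4C)$ and $\alpha_2=-E_+'(q)$ are both $\asymp1$. Define

$$
\mathbf e_1(n)=(-1)^n\alpha_1^{-1/2}(e_1,0),\qquad\mathbf e_2=\alpha_2^{-1/2}(0,e_2).
$$

Conjugation by $(-1)^n$ turns $C\Delta_2+4C$ into $-C\Delta_2$, so we obtain

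$$
f=\mathbf e_1y_1+\mathbf e_2y_2+r,\qquad y_j=-R(\lambda_j)\,\mathbf e_j^Th,\qquad\|r\|_\infty\lesssim C^{-1/2}\|h\|_1 . \tag{18}
$$

Introduce

$$
\|f\|_{\mathcal V}^2=\langle f,\mathcal Vf\rangle,\qquad V_j=\mathbf e_j^T\mathcal V\mathbf e_j\ge0,\qquad P_j=\sum_nV_j\lesssim P,\qquad I_j^2=\sum_nV_j|y_j|^2 .
$$

Cauchy–Schwarz gives $\|h\|_1\lesssim\sqrt P\,\|f\|_{\mathcal V}$, so $\|r\|_{\mathcal V}\lesssim p\|f\|_{\mathcal V}$. Also $\|f\|_{\mathcal V}\ne0$, since $h=0$ would imply $f=0$. We may therefore normalize $\max(I_1,I_2)=1$. Then

$$
\|f\|_{\mathcal V}\lesssim1,\qquad\|r\|_{\mathcal V}\to0,\qquad\|\mathbf e_j^Th\|_1\lesssim\sqrt{P_j}. \tag{19}
$$

### C. Absence of oscillatory instabilities

Call channel $j$ *active* if $I_j$ has a positive limit. At least one channel is active.

*Step 1: rescaling.* By (16) and (19), $I_j\lesssim P_j/|C\sin k_j|$. For an active channel, (17) then gives

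$$
|\lambda_j|\lesssim p^2,\qquad|k_j|\lesssim\theta_j:=P_j/C\lesssim\varepsilon .
$$

Define $Y_j(\theta_jn)=\sqrt{P_j}\,y_j(n)$, interpolated linearly. Let $\varrho_j$ be the probability measure with mass $V_j(n)/P_j$ at $\theta_jn$. Let $\xi_j$ be the complex measure with mass $\mathbf e_j^Th_n/\sqrt{P_j}$ there. At the grid points, (18) reads

$$
Y_j(x)=-\frac{i\theta_j}{2\sin k_j}\int e^{i(k_j/\theta_j)|x-x'|}\,d\xi_j(x'). \tag{20}
$$

By (19) and (20), the functions $Y_j$ are uniformly Lipschitz. By (7),

$$
\int|x|^3d\varrho_j\lesssim\frac{\theta_j^2\mu}{C\varepsilon^4}\lesssim1 .
$$

Since $\int|Y_j|^2d\varrho_j=I_j^2\le1$, we also have $|Y_j(x)|\lesssim1+|x|$. We may thus assume that $Y_j\to Y$ locally uniformly, $\varrho_j\to\varrho$ weakly, and $k_j/\theta_j\to\varkappa$ with $\mathrm{Im}\,\varkappa\ge0$. The third-moment bound gives

$$
\int|Y|^2d\varrho>0 . \tag{21}
$$

*Step 2: $\xi_j\to Y\varrho$.* By Cauchy–Schwarz, the measures $\xi_j$ are bounded and tight. It suffices to test them against smooth functions of compact support. With $j'$ the other channel,

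$$
\mathbf e_j^Th=V_jy_j+(\mathbf e_j^T\mathcal V\mathbf e_{j'})y_{j'}+\mathbf e_j^T\mathcal Vr .
$$

The first term contributes $Y_j\varrho_j$. The other two contribute total variations at most $I_{j'}$ and $\|r\|_{\mathcal V}$. This proves the claim unless both channels are active.

If both are active, then $\lambda_1,\lambda_2\to0$, so $w-g\to0$ and $C$ is bounded. Both components of each $e_j$ are then bounded away from zero. Since $V\ge2\,\mathrm{diag}(|u|^2,|v|^2)$, we get $P_1\asymp P_2\asymp P$. The cross coefficient is a bounded multiple of $(-1)^ne_1^TW_ne_2$ or of its conjugate. Summing by parts, we see that it is enough to prove

$$
\sup_m\Big|\sum_{n\le m}(-1)^nW_n\Big|=o(P). \tag{22}
$$

By (iii), there is a fixed $k_\flat<\pi/2$ such that $B(k)^{-1}$ is uniformly bounded for $k_\flat\le|k|\le\pi$. Let $U^\flat$ be the Fourier restriction of $U$ to $|k|\le k_\flat$. Then

$$
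\|U-U^\flat\|_2\lesssim\|N(U)\|_2\lesssim\mu\sqrt P,
$$

so $W$ differs from $W^\flat=W(U^\flat)$ by $O(\mu P)$ in $\ell^1$.

The Fourier transform of $(-1)^nW_n^\flat$ vanishes in a fixed neighborhood of $k=0$. Its partial sums are therefore its convolution with a fixed summable sequence. They are $O(\|W^\flat\|_\infty)=O(\mu)=O(\varepsilon P)$, which proves (22).

*Step 3: the limiting problem has no nonzero solution.* If $\varkappa\ne0$, Eq. (20) becomes

$$
Y(x)=-\frac i{2\varkappa}\int e^{i\varkappa|x-x'|}Y(x')\,d\varrho(x'),\qquad\text{so}\quad-Y''+\varrho Y=\varkappa^2Y . \tag{23}
$$

If $\mathrm{Im}\,\varkappa>0$, then $Y\in H^1$ and $\int|Y'|^2dx+\int|Y|^2d\varrho=\varkappa^2\int|Y|^2dx$. This is impossible, since $\varkappa^2\notin[0,\infty)$.

If $\varkappa$ is real and nonzero, integrate the first equation in (23) against $\bar Y\,d\varrho$ and take imaginary parts. This gives $\int e^{\pm i\varkappa x}Yd\varrho=0$. Hence

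$$
Y(x)=\varkappa^{-1}\int_{x'>x}\sin[\varkappa(x'-x)]\,Y(x')\,d\varrho(x').
$$

This Volterra equation has only the zero bounded solution.

If $\varkappa=0$, the boundedness of $Y_j(0)$ in (20) forces $\int Yd\varrho=0$. Taking the limit of $Y_j(x)-Y_j(0)$ gives $Y(x)=\text{const}+\frac12\int|x-x'|Y(x')\,d\varrho(x')$. Therefore

$$
\int|Y|^2d\varrho=-\int\Big|\int_{-\infty}^xY\,d\varrho\Big|^2dx\le0 .
$$

Every case contradicts (21). This proves the lattice part of Theorem 1.

### D. The continuum limit

Fix $p$ and let $C\to\infty$. By (7), $\mu$ stays away from zero, and $U$ is bounded and decays uniformly in $x=n/\sqrt C$. Equation (4) bounds $C\Delta_2U$. A subsequence thus converges to a continuum gap soliton with $\int|U|^2dx=p$.

The nonreal eigenvalues are the zeros of the regularized determinant $\det_2(1-K)$, where

$$
K=\mathcal V^{1/2}\,\mathrm{diag}\big[(E_1-H)^{-1},(E_2-H)^{-1}\big]\,\mathcal V^{1/2}. \tag{24}
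$$

This determinant is analytic in $\omega$ and continuous in the Hilbert–Schmidt norm of $K$ [12]. Identify sequences with step functions of $x$. For nonreal $\omega$, the resolvent symbols converge as functions of $\sqrt Ck$, and are dominated by a multiple of $(1+Ck^2)^{-1}$. Hence $K$ converges to its continuum counterpart in Hilbert–Schmidt norm, locally uniformly in $\omega$.

The limiting determinant is nonzero for large $|\mathrm{Im}\,\omega|$. By Hurwitz's theorem it has no nonreal zeros. This completes the proof of Theorem 1. ∎

## IV. OSCILLATORY INSTABILITY FOR $\delta<1$

For $\delta<1$, fact (ii) fails. A mode trapped at the *top* of the upper band can then resonate with the lower band. This mechanism is known [6,13]. The task is to prove that the resonant coupling does not vanish.

### A. The limiting equations

Assume the hypotheses of Theorem 2 and let $p\to0$ along any sequence. It suffices to prove instability along a subsequence. In this section $\varepsilon=\sqrt{\mu/(aC)}$ and $x=\varepsilon n$, and $\sigma_1,\sigma_3$ are the Pauli matrices.

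Let $U_\pm$ and $N_\pm$ be the components of $U$ and $N(U)$ along $(1,\pm1)^T/\sqrt2$. With $Z=U_-+(b/a)U_+$, Eq. (4) becomes

$$
aDZ=\mu U_--N_-,\qquad(2-\mu-\delta D/a)U_+=-bDZ-N_+ .
$$

The operator acting on $U_+$ has an inverse with an exponentially decaying kernel. By (7), $DZ$ and $U_+$ are $O(\mu^{3/2})$, and then $N_+=O(\mu^{5/2})$.

Thus $U_-/\sqrt\mu$ converges, with its first difference quotients, to a nonzero decaying solution of $-Q''+Q=\frac12(1+\beta)|Q|^2Q$. After a shift of $x$ and a phase rotation,

$$
\frac{U_-}{\sqrt\mu}\to Q=\frac{2\,\mathrm{sech}\,x}{\sqrt{1+\beta}},\qquad\frac{U_+}{\mu^{3/2}}\to-\frac b{2a}Q'' . \tag{25}
$$

In particular, $p^2/\mu$ tends to a positive constant independent of $\gamma$.

At $d=-4C_*=-1/a$ we have $E_\pm=-1\pm\Omega$, where $\Omega=\sqrt{1+b^2/a^2}$. The condition $\delta>2-\sqrt3$ means $\Omega>2$. The upper band therefore has its top at $k=\pi$, and the lower band has its bottom there.

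Let $e_1,e_2$ now denote the lower and upper eigenvectors at this point. Both $e_1^T\sigma_1e_2$ and $e_1^T\sigma_3e_2$ are nonzero. The constants $A_1=E_-'/a$ and $A_2=-E_+'/a$, evaluated there, are positive. Write

$$
E_1=E_-(-4C)-\mu s,\qquad E_2=E_+(-4C)+\mu z .
$$

The relation $E_1+E_2=2\Lambda$ becomes

$$
z-s=\tau_\mu:=2+8a(C-C_*)/\mu\ \to\ \tau, \tag{26}
$$

where $\tau$ is an increasing affine function of $\gamma$.

In (15), both roots $\zeta_j'$ stay to the right of the spectrum of $D$, so their terms are uniformly bounded on $\ell^\infty$. Conjugate by $(-1)^n$ and use (16). The rescaled kernels of $\mu(E_1-H)^{-1}$ and $\mu(E_2-H)^{-1}$ then converge boundedly to those of

$$
-e_1e_1^T(s-A_1\partial_x^2)^{-1},\qquad e_2e_2^T(z-A_2\partial_x^2)^{-1}.
$$

For the terms containing $\zeta_j$, the first difference quotients converge as well.

Hence the conjugated operator (24) converges in Hilbert–Schmidt norm. The convergence is locally uniform for $z\notin(-\infty,0]$ and $\mathrm{Im}\,s\ge0$, $s\ne0$, with boundary values taken for $s<0$. With $T=\mathrm{sech}^2x$, the limit corresponds to the system

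$$
\begin{aligned}
(L_1+s)y_1&=-c_3Ty_2,& L_1&=-A_1\partial_x^2+c_1T,\\
(z-L_2)y_2&=c_3Ty_1,& L_2&=A_2\partial_x^2+c_2T,
\end{aligned} \tag{27}
$$

where

$$
c_j=\frac{2\,(2+\beta-\beta e_j^T\sigma_1e_j)}{1+\beta}>0\quad(j=1,2),\qquad c_3=-\frac{2\beta\,e_1^T\sigma_1e_2}{1+\beta}.
$$

The operator $L_2$ has a simple largest eigenvalue $z_0>0$, with an even positive eigenfunction $y$. Let $\mathbb D$ be a small closed upper half-disc centered at $z_0$.

### B. The case with cross-phase modulation

Let $\beta>0$, so that $c_3\ne0$. Eliminating $y_1$ gives

$$
[L_2+\Theta(s)]y_2=zy_2,\qquad\Theta(s)=-c_3^2\,T(L_1+s)^{-1}T .
$$

For large $|s|$, the Born series shows that $\|\Theta\|=O(|s|^{-1/2})$. Since $T$ decays exponentially, $\Theta$ also continues analytically across the negative axis. So $L_2+\Theta(s)$ has a simple eigenvalue $\Phi(s)=z_0+O(|s|^{-1/2})$, analytic in $s$, with an even eigenfunction.

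For $\mathrm{Im}\,s\ge0$ we have $\mathrm{Im}\,\Theta\ge0$, and so $\mathrm{Im}\,\Phi\ge0$. For $s>0$ we have $\Theta<0$, and so $\Phi<z_0$. In particular, $\Phi$ is not constant.

For large $\tau$, the map $z\mapsto\Phi(z-\tau)$ sends $\mathbb D$ into itself, and so has a fixed point. Suppose that this point is real. Then $\mathrm{Im}\langle y_2,\Theta y_2\rangle=0$. This quantity is proportional to the sum of the squared moduli of the two radiation amplitudes of $y_1$. Hence $(y_1,y_2)$ is an even decaying solution of (27). We show that this is possible for only finitely many $z$.

Take $T$ as the independent variable, so that

$$
\partial_x^2=4T^2(1-T)\partial_T^2+(4T-6T^2)\partial_T .
$$

The only singular points of (27) are then $T=0,1,\infty$, and all are regular. At $T=0$, two exponents are imaginary and the others are $\pm m_0/2$, where $m_0=\sqrt{z/A_2}$. A decaying solution thus equals $T^{m_0/2}\mathcal G(T)$, with $\mathcal G$ analytic at $0$. Evenness in $x$ makes $\mathcal G$ analytic at $T=1$. So $\mathcal G$ is entire, and regularity at infinity makes it a polynomial.

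Put $m=m_0+2\deg\mathcal G$. The highest power of $T$ in (27) gives

$$
[c_1+A_1m(m+1)]\,[c_2-A_2m(m+1)]=c_3^2 .
$$

This equation contains neither $s$ nor $z$. It leaves finitely many values of $m_0>0$, and hence of $z$.

If real fixed points occurred for uncountably many $\tau$, then $\Phi$ would take one value on an uncountable set, and would be constant. Thus, for large $\tau$ outside a countable set, the fixed point has $\mathrm{Im}\,z>0$. Hurwitz's theorem, applied to $\det_2(1-K)$ with $s=z-\tau_\mu$, gives a nonreal eigenvalue $\omega=\Omega+O(\mu)$ for small $p$.

### C. The case without cross-phase modulation

For $\beta=0$ we have $c_3=0$, and the coupling appears at the next order. The limiting determinant factorizes. Take $\tau$ large. The factor belonging to $L_1$ is nonzero for $s$ near $\mathbb D-\tau$ with $\mathrm{Im}\,s\ge0$, by the argument following Eq. (23). The other factor has a simple zero at $z_0$.

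Treat $s$ and $z$ as independent. By Rouché's theorem, the lattice determinant has a unique zero $z=\Phi_\mu(s)$ near $z_0$. It is continuous in $s$ and tends uniformly to $z_0$. For $\mathrm{Im}\,s>0$, the corresponding solution satisfies

$$
\mathrm{Im}\,z\,\|f_2\|^2=\mathrm{Im}\,s\,\|f_1\|^2 .
$$

Hence $\mathrm{Im}\,\Phi_\mu\ge0$, and $z\mapsto\Phi_\mu(z-\tau_\mu)$ has a fixed point in $\mathbb D$. We must show that it is not real.

Suppose that it is real along a subsequence. Since $\langle h,f\rangle=\langle\mathcal Vf,f\rangle$ is real, the radiation amplitudes of $f_1=(E_1-H)^{-1}h_1$ vanish. So $f_1(n)\to0$ as $|n|\to\infty$. By the convergence of $K$ and of the resolvent kernels, we may normalize $f$ so that, as $p\to0$,

$$
f_1\to0,\qquad(-1)^nf_2\to e_2\,y(x).
$$

Let $\chi_0$ be the real even solution of $(L_1+z_0-\tau)\chi_0=0$ with $\chi_0(0)=1$. The Lippmann–Schwinger equation is solvable because the $L_1$ factor is nonzero. It provides bounded solutions of $(H+V)\chi=E_1\chi$ with $(-1)^n\chi\to e_1\chi_0$. These limits hold boundedly and locally uniformly, together with first difference quotients, since the terms containing $\zeta_j'$ contribute only $O(\mu)=o(\varepsilon)$.

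Pairing $(E_1-H-V)f_1=Wf_2$ with $\chi$ gives

$$
\langle\chi,Wf_2\rangle=0 . \tag{28}
$$

For $\beta=0$, the matrix $V$ is real, and $W=W_0+U_-U_+\sigma_3$ with the scalar $W_0=(U_-^2+U_+^2)/2$. The equations for $\chi$ and $f_2$ give the exact identity

$$
(E_2-E_1)\langle\chi,W_0f_2\rangle=\langle\chi,[W_0,D]\,\Gamma f_2\rangle+\langle\chi,W_0\bar Wf_1\rangle,\qquad\Gamma=a+b\sigma_3 .
$$

The last term is $o(\mu^2/\varepsilon)$. The commutator term equals

$$
C\sum_n\big[W_0(n)-W_0(n+1)\big]\big[\chi_n^\dagger\Gamma f_{2,n+1}-\chi_{n+1}^\dagger\Gamma f_{2,n}\big]
=\frac{b\mu^2}{a\varepsilon}\,e_1^T\sigma_3e_2\Big[\int QQ'(\chi_0y'-\chi_0'y)\,dx+o(1)\Big].
$$

Using $E_2-E_1\to2\Omega$, and (25) for $U_-U_+$, we obtain

$$
\langle\chi,Wf_2\rangle=\frac{b\mu^2}{2a\varepsilon}\,e_1^T\sigma_3e_2\Big[\int\chi_0\,\Xi\,dx+o(1)\Big],\qquad\Xi=\frac{QQ'y'+(QQ'y)'}{\Omega}-QQ''y . \tag{29}
$$

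The function $\Xi$ is even and decays exponentially. It is not identically zero, because

$$
\Xi(0)=(\Omega^{-1}-1)\,Q(0)\,Q''(0)\,y(0)\ne0 .
$$

The operator $L_1$ has no bound states, so its scattering solutions are complete. Hence $\int\chi_0\Xi\,dx$ is a real-analytic function of $\tau>z_0$ that does not vanish identically. Outside its countable zero set, (29) contradicts (28). The fixed point is therefore nonreal, which completes the proof of Theorem 2. ∎

## V. CONCLUSION

The problem raised in Ref. [1] has a positive answer, and no mismatch is needed. For $\delta>1$, gap solitons of any fixed, sufficiently small normalized power can be chosen spectrally stable at every coupling, including the continuum limit. For $2-\sqrt3<\delta<1$ and $q=0$, the same construction gives unstable solitons at arbitrarily small power, near $C=|\kappa|/[2(1-\delta)]$ in the original units. These results agree with the zero-mismatch data of Ref. [1], which were obtained for $\delta<1$ and larger amplitudes. They show, however, that the loss of stability seen there is not a general property of the model.

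The stability proved here is spectral. We have not computed $p_0$ or shown that the solitons depend continuously on $C$. The range $\delta\le2-\sqrt3$ is not covered, nor is the borderline point $\delta=1$, $q=0$, where both edges of the gap are quartic.
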